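\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Polyhedral surfaces with few faces and quadratic genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A polyhedral surface with $n$ faces, any two of which have at most one edge or one vertex in common, has genus at most $(n-3)(n-4)/12$. The tetrahedron and the Szilassi polyhedron attain this bound, but the best constructions known for large $n$ reach only the order $n\log n$. We show that the true order is quadratic. Guided by the Gauss images of trivalent vertex stars, we assemble interlocking tetrahedra into explicit embedded surfaces of genus $n^2/144-O(n)$. Their faces are non-convex, and this cannot be avoided: we prove that $n$ convex faces allow only genus $O(n^{3/2})$, improving the previous bound $O(n^{9/5})$.

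\medskip\noindent
\textbf{2020 Mathematics Subject Classification:} 52B70; 52C10.

\medskip\noindent
\textbf{Keywords:} Polyhedral surface, genus, Szilassi polyhedron, Gauss image, discrete Gaussian curvature, adjacency graph.
\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

\section{Introduction}

A small number of planes can bound a solid with many handles. Two rows of triangular beams, laid across each other so that their ridges overlap slightly, form a solid whose genus is quadratic in the number of faces. However, every ridge is cut into many pieces, so that two faces have many edges in common. The usual notion of a polyhedron excludes this and asks that two faces meet in at most one edge or one vertex. We call such surfaces \textit{proper}.

On a proper surface each edge uses up a pair of faces. Hence $n$ faces allow genus at most $(n-3)(n-4)/12$, with equality if any two faces are adjacent. This happens for the tetrahedron and for Szilassi's torus with seven faces, and it is a well-known problem whether it ever happens again. Behind it lies a more basic question. Can a positive proportion of all pairs of faces be adjacent when $n$ is large? Equivalently, does the combinatorial bound have the right order of magnitude for surfaces in space?

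\subsection{Prior work}

For abstract surfaces the bound is attained for infinitely many $n$, by the Map Color Theorem~\cite{Ri}. In $\R^3$ no example with more faces than that of Szilassi~\cite{Sz} is known, see~\cite{A+}. Mizhaev~\cite{Mi} recently studied polyhedra with eight or nine pairwise adjacent faces, in which some pairs share several edges.

McMullen, Schulz, and Wills~\cite{MSW} constructed proper surfaces with $n=2^p$ convex faces and genus $1+(p-4)2^{p-3}$. Other constructions of these surfaces and their duals are given in~\cite{Zi,RZ}. To our knowledge, their order $n\log n$ has remained the record for proper surfaces, whether or not the faces are convex.

Arseneva et al.~\cite{A+} showed that every graph is the adjacency graph of a family of non-convex polygons if free sides are allowed, but their families do not form closed surfaces. For $n$ convex polygons they proved that the adjacency graph contains no $K_{5,81}$ and therefore has $O(n^{9/5})$ edges.

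Our starting point is the paper of G\"unther, Jiang, and Pottmann~\cite{GJP}. It reads the shape of a vertex star from its Gauss image, its reflex angles, and the sides of a face on which the neighboring faces lie. It builds on Banchoff's index~\cite{Ba} and on~\cite{BG}. There these tools serve to assess smoothness. We use them to find out which vertex stars can produce a large genus.

\subsection{Contributions and overview}

In Section~\ref{sec:Gauss} we apply the classification of~\cite{GJP} to vertices of valence three. If the genus is much larger than the number of faces, then for each generic direction almost half of all vertices have to be saddles. Their Gauss images must therefore be large, which rules out all orthogonal constructions.

Section~\ref{sec:tetra} describes a source of such saddles. When two tetrahedra interlock along a common edge line, two convex corners turn into two saddles, and two pairs of faces merge. A whole string of interlocking tetrahedra thus contributes only two faces.

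In Section~\ref{sec:construction} we arrange quadratically many tetrahedra along linearly many strings. We start from two crossing rows of wedges, a pattern familiar from Chazelle's polyhedron~\cite{Ch}, and add two families of thin wedges that prevent repeated adjacencies. The outcome is our main result, Theorem~\ref{th:main}: \textit{the largest genus of a proper surface with at most $n$ faces is of order $n^2$.}

Section~\ref{sec:convex} treats convex faces. A sign argument for five planes, together with a theorem on cyclic orders~\cite{MT,JJMN}, shows that $n$ convex polygons have only $O(n^{3/2})$ adjacencies.

We do not decide whether the combinatorial bound is attained exactly for some $n>7$, and we do not determine the order of growth for convex faces.

\section{Gauss images of trivalent vertex stars}\label{sec:Gauss}

This section explains what a surface of large genus has to look like. Apart from the upper bound in Lemma~\ref{lem:upper}, it serves as a guide, and the later proofs do not depend on it.

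\subsection{Notation}

A \textit{polyhedral surface} is a closed connected surface, embedded in $\R^3$ and decomposed into finitely many \textit{faces}. Each face is a simple planar polygon with no angle equal to $\pi$, and faces with a common edge are not coplanar. We write $V$, $E$, $n$ for the numbers of vertices, edges, and faces, and $g$ for the genus, so that $V-E+n=2-2g$.

\begin{definition}
A polyhedral surface is \textit{proper} if the intersection of any two faces is empty, a vertex, or an edge. It is \textit{trivalent} if every vertex lies on exactly three edges.
\end{definition}

At a trivalent vertex any two of the three faces share an edge. So a trivalent surface is proper as soon as no two faces share two edges. The following bound is classical, compare~\cite[Lemma~1.1]{Zi}.

\begin{lemma}\label{lem:upper}
A proper surface satisfies $g\le (n-3)(n-4)/12$.
\end{lemma}
\begin{proof}
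At a vertex of valence $d\ge3$, there are $d(d-3)/2\ge d-3$ pairs of faces that meet only in this vertex. Counting these pairs and the adjacent ones gives $\binom n2\ge E+(2E-3V)=3(n+2g-2)$.
\end{proof}

\subsection{Saddles and genus}

The \textit{Gauss image} of a vertex is the spherical polygon formed by the outer normals of the incident faces. The \textit{curvature} $K(v)$ is $2\pi$ minus the sum of the face angles at $v$. For a trivalent vertex the three normals are linearly independent, so the Gauss image is a spherical triangle in an open hemisphere. By~\cite[Theorem~3]{GJP} there are two possibilities. Either $K(v)>0$ and $v$ is a convex corner, or $K(v)<0$ and exactly one face has a reflex angle at $v$. In the second case we call $v$ a \textit{saddle}. In both cases the triangle has area $|K(v)|$.

\begin{proposition}\label{prop:saddles}
A trivalent surface has $V=2n+4g-4$ vertices. For every unit vector $\xi$ that is not orthogonal to an edge, at least $2g$ of them are saddles whose Gauss image contains $\xi$ or $-\xi$.
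\end{proposition}
\begin{proof}
The first claim follows from $2E=3V$. Banchoff's index of $v$ with respect to $\xi$ equals the sign of $K(v)$ if the Gauss image contains $\xi$ or $-\xi$, and it is zero otherwise~\cite{GJP,BG}. The indices add up to $2-2g$~\cite{Ba}. The highest and the lowest vertex in the direction $\xi$ have index $1$, so at least $2g$ vertices have index $-1$.
\end{proof}

\begin{corollary}
If every face of a trivalent surface is parallel to one of three fixed planes, then $g\le n/2-1$.
\end{corollary}
\begin{proof}
After an affine map the three planes are orthogonal and all Gauss images are octants. Averaging Proposition~\ref{prop:saddles} over $\xi$ gives $V/4\ge 2g$.
\end{proof}

For $g$ much larger than $n$, the same averaging shows that we need almost $\pi$ of negative curvature per vertex. This is the average size of the Gauss images of the corners of a tetrahedron. So we look for a way to turn the corners of tetrahedra into saddles.

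\section{Strings of tetrahedra}\label{sec:tetra}

A \textit{wedge} is the intersection of two closed half-spaces whose boundary planes meet in a line, the \textit{ridge}. A tetrahedron with a distinguished pair of opposite edges is the intersection of two wedges whose ridges contain these edges. We say that it \textit{belongs} to these two wedges, and we call its other four edges \textit{lateral}.

\subsection{Interlocking tetrahedra}

\begin{definition}
Let $T$ and $T'$ belong to a wedge $W$ and be given by affine functions as
\[T=W\cap\{a\le0\}\cap\{a'\le 0\},\qquad T'=W\cap\{b\le0\}\cap\{b'\le0\}.\]
Let $v$ and $v'$ be the points where the ridge of $W$ meets $\{a=0\}$ and $\{b=0\}$, respectively. We say that $T$ and $T'$ \textit{interlock} if
\begin{enumerate}
\item $b$ is negative at $v$ and positive at the other three vertices of $T$, and
\item $a$ is negative at $v'$ and positive at the other three vertices of $T'$.
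\end{enumerate}
The segment $W\cap\{a=b=0\}$ is then called their \textit{valley}.
\end{definition}

\begin{lemma}\label{lem:interlock}
If $T$ and $T'$ interlock, then $O=T\cap T'$ is the tetrahedron $W\cap\{a\le 0\}\cap\{b\le 0\}$. It has $vv'$ and the valley as opposite edges. In a neighborhood of $O$,
\begin{equation}\label{eq:local}
T\cup T'=W\cap\big(\{a\le 0\}\cup\{b\le0\}\big).
\end{equation}
\end{lemma}
\begin{proof}
The cone $W\cap\{a\le0\}$ is spanned by the three edges of $T$ at $v$. By (i), the plane $\{b=0\}$ crosses each of these edges in an interior point. So $W\cap\{a\le 0\}\cap\{b\le0\}$ is a tetrahedron that lies in $T$ and misses the face $\{a'=0\}$ opposite to $v$. By (ii), it also lies in $T'$ and misses $\{b'=0\}$. All claims follow.
\end{proof}

By~\eqref{eq:local}, the points $v$ and $v'$ are no longer vertices of the union. Instead, the valley is a reflex edge. At each of its ends, the planes $\{a=0\}$ and $\{b=0\}$ meet one plane of $W$. The face in this last plane has a reflex angle there, so both ends are saddles.

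\begin{remark}
The Gauss images of the four corners of $O$ tile the sphere. Two of them belong to the vertices $v$ and $v'$ that disappear. The other two reappear with the opposite orientation as the Gauss images of the saddles. Thus every interlocking lowers the total curvature by $4\pi$, and it does so without a new face.
\end{remark}

\subsection{The boundary of a net}

\begin{definition}
A \textit{net} consists of $w$ wedges with $2w$ distinct boundary planes and of $t$ tetrahedra, each the intersection of two of the wedges, such that:
\begin{enumerate}
\item For each wedge, the tetrahedra that belong to it form a non-empty sequence, its \textit{string}, in which consecutive members interlock.
\item Two tetrahedra are disjoint unless they are consecutive in a string, and no point lies in three tetrahedra.
\item The union of the tetrahedra is connected.
\item No pair of planes contains two edges from the following list: the ridges, the lateral edges, and the valleys.
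\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:net}
The union of the tetrahedra of a net is bounded by a proper trivalent polyhedral surface with $2w$ faces, $6t$ edges, and genus $t-w+1$.
\end{proposition}
\begin{proof}
Let $X$ be the union. By (ii), the overlaps $O$ of interlocking pairs are mutually disjoint. Near a point that lies in only one tetrahedron, $X$ coincides with this tetrahedron. Near an overlap, $X$ is given by~\eqref{eq:local}. Hence $\partial X$ is a closed embedded surface, and each vertex is a corner of a tetrahedron or an end of a valley. In either case exactly three independent planes meet there.

Let $H$ be a boundary plane of a wedge $W$ with string $T_1,\dots,T_r$. No other tetrahedron has a face in $H$. The face $\Delta_i=T_i\cap H$ is a triangle with its base on the ridge of $W$ and its apex on the ridge of the second wedge of $T_i$. We check what the overlaps at the four vertices of $T_i$ do to it.

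An overlap at an end of the base does not hide any part of $\Delta_i$, because $X$ lies in $W$ near this overlap. An overlap at the apex cuts off the tip of $\Delta_i$ along a valley. An overlap at the fourth vertex does not meet $H$. Let $\Delta_i'$ be the triangle or convex quadrilateral that remains. Then the face of $X$ in $H$ is
\[F_H=\Delta_1'\cup\dots\cup\Delta_r'.\]
Consecutive pieces intersect in a triangle based on the ridge, and other pairs of pieces are disjoint. So $F_H$ is a simple polygon shaped like a comb. It is bounded by one segment of the ridge and by a path that runs along the two lateral edges, and possibly the cut tip, of each $\Delta_i'$ in turn.

Thus there are $2w$ faces. The edges are $w$ segments of ridges, $4t$ possibly shortened lateral edges, and $2t-w$ valleys, one for each interlocking. That makes $6t$ edges, and hence $4t$ vertices. By (iv) no two faces share two edges, so the surface is proper.

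The four faces that a tetrahedron contributes to are joined by its lateral edges, and interlocking tetrahedra contribute to two common faces. By (iii) the surface is therefore connected. Finally, $2-2g=4t-6t+2w$.
\end{proof}

\section{Surfaces of quadratic genus}\label{sec:construction}

It remains to find nets in which $t$ is of order $w^2$. The obvious attempt is to intersect every wedge of one parallel row with every wedge of a crossing row. It violates (iv), since all valleys between two neighboring wedges lie on the same line. We therefore separate consecutive tetrahedra by thin ones from two oblique families.

\subsection{Four families of wedges}

Let $\eps>0$ be small and put $\rho=1-\eps^2$. For $i\in\Z$ and $k\in\Z+\frac12$ we define
\begin{align*}
A_i&=\{|x-i|\le \rho z/2\}, & C_k&=\{|5x-2y-k|\le\eps(z+4)\},\\
B_i&=\{|y-i|\le \rho(1-z)/2\}, & D_k&=\{|5y-2x-k|\le\eps(5-z)\}.
\end{align*}
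All ridges are horizontal, and all boundary planes are distinct. The \textit{lower} wedges $A_i$ and $C_k$ open upward from the heights $0$ and $-4$. The \textit{upper} wedges $B_i$ and $D_k$ open downward from the heights $1$ and $5$.

For a point $c=(p,q)$ of the lattice $\Lambda=(\frac12\Z)^2$, let
\[
L_c=\begin{cases}A_p&\text{if }p\in\Z,\\ C_{5p-2q}&\text{if }p\notin\Z,\end{cases}
\qquad
U_c=\begin{cases}B_q&\text{if }q\in\Z,\\ D_{5q-2p}&\text{if }q\notin\Z,\end{cases}
\qquad T_c=L_c\cap U_c.
\]
Seen from above, the ridges of $L_c$ and $U_c$ cross transversally at $c$. So $T_c$ is a tetrahedron, and $c$ is determined by the two wedges.

The points $c$ for which $T_c$ belongs to a given wedge form an arithmetic progression. Its step is
\[(0,\tfrac12),\quad(\tfrac12,0),\quad(1,\tfrac52),\quad(\tfrac52,1)\]
for the families $A$, $B$, $C$, $D$, respectively. We call consecutive points of such a progression \textit{neighbors}. Each step changes the parity of $2p+2q$, so no three points are pairwise neighbors.

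We will use two kinds of symmetries. The map $\sigma(x,y,z)=(y,x,1-z)$ exchanges $A_i$ with $B_i$ and $C_k$ with $D_k$, and it sends $T_{(p,q)}$ to $T_{(q,p)}$. The half-turn about the vertical line through $c\in\Lambda$ preserves each family and sends $T_{c'}$ to $T_{2c-c'}$.

\subsection{How the tetrahedra meet}

\begin{lemma}\label{lem:disjoint}
If $c\ne c'$ are not neighbors, then $T_c\cap T_{c'}=\emptyset$ for all sufficiently small $\eps$.
\end{lemma}
\begin{proof}
As $\eps\to0$, the tetrahedron $T_c$ converges to a compact set $S_c$, which we describe as follows.
\begin{itemize}
\item For $p,q\in\Z$ it is the \textit{block} $\{|x-p|\le z/2,\ |y-q|\le(1-z)/2\}$.
\item For $p\notin\Z$, $q\in\Z$ it is the \textit{lower fin}
\[\{(p+2s/5,\,q+s,\,z):\ -4\le z\le 1,\ |s|\le(1-z)/2\}.\]
\item For $p\in\Z$, $q\notin\Z$ it is the \textit{upper fin}
\[\{(p+s,\,q+2s/5,\,z):\ 0\le z\le 5,\ |s|\le z/2\}.\]
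\item For $p,q\notin\Z$ it is the \textit{needle} $\{(p,q,z):-4\le z\le5\}$.
\end{itemize}
If $S_c$ and $S_{c'}$ are disjoint, we are done by compactness. Distinct needles are disjoint. Up to $\sigma$, five cases remain.

\textit{Two blocks.} They can meet only at the heights $z=1$ and $z=0$, and only if $c'-c=\pm(1,0)$ or $\pm(0,1)$, respectively. But on $T_c$ we have $|x-p|\le\rho/2<\frac12$ and $|y-q|<\frac12$, and likewise on $T_{c'}$. So the tetrahedra are disjoint.

\textit{A block and a needle.} A point of a block with $x\in\Z+\frac12$ has $z=1$ and $y\in\Z$. So it lies on no needle.

\textit{A block and a lower fin.} For $0\le z<1$, the points of the lower fin satisfy
\begin{equation}\label{eq:fin}
\operatorname{dist}(x,\Z)\ge\frac12-\frac{1-z}{5}>\frac z2,
\end{equation}
whereas $\operatorname{dist}(x,\Z)\le z/2$ on every block. So the fin with center $(p,q)$ meets blocks only in its apex $(p,q,1)$. The blocks that contain this point are those of the neighbors $(p\pm\frac12,q)$.

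\textit{A lower and an upper fin.} A common point has $0\le z\le1$ and $\operatorname{dist}(x,\Z)\le z/2$. By~\eqref{eq:fin} it is the apex of the lower fin, where $y\in\Z$. But at height $1$, the coordinate $y$ on an upper fin is within $\frac15$ of $\Z+\frac12$.

\textit{A lower fin $S_c$ and a needle or a second lower fin $S_{c'}$.} They lie in the parallel vertical planes $5x-2y=\text{const}$ through $c$ and $c'$. If they meet, these planes coincide and $c'-c=r(1,\frac52)$ with $r\in\Z$. Since $|y-q|\le\frac52$ on $S_c$, either $|r|=1$ and the points are neighbors, or $|r|=2$ and both sets are fins. In the latter case $|y-q|\le5\rho/2<\frac52$ on $T_c$, and likewise on $T_{c'}$. So the tetrahedra are disjoint.
\end{proof}

\begin{lemma}\label{lem:neighbors}
For all sufficiently small $\eps$, the tetrahedra of any two neighbors interlock.
\end{lemma}
\begin{proof}
By the symmetries it suffices to treat two cases. In both, $T'=T_c$ with $c=(p,q)$, and we use the coordinates $(X,Y,z)=(x-p,y-q,z)$.

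(a) Let $p\notin\Z$, $q\in\Z$, and $T=T_{c-(1/2,0)}$. The common wedge is $B_q$, and we take
\[a=X+\tfrac12-\rho z/2,\qquad b=2Y-5X-\eps(z+4).\]
Then $v=(-\eps^2/2,0,1)$ and $b(v)=5\eps^2/2-5\eps<0$. The other vertices of $T$ converge to $(-1,0,1)$ and $(-\frac12,\pm\frac12,0)$, where $b$ tends to $5$ and $\frac52\pm1$.

The vertices of $T'$ on the ridge of $B_q$ are $(\pm\eps,0,1)$, and $a=\pm\eps+\eps^2/2$ there. The lower sign belongs to $v'$. The other two vertices converge to $(\pm1,\pm\frac52,-4)$, where $a$ tends to $\frac52\pm1$.

(b) Let $p,q\notin\Z$ and $T=T_{c-(1,5/2)}$. The common wedge is $C_{5p-2q}$, and we take
\[a=Y+\tfrac52-\rho(1-z)/2,\qquad b=2X-5Y-\eps(5-z).\]
Then $v=(-\eps^2,-5\eps^2/2,-4)$ and $b(v)=21\eps^2/2-9\eps<0$. One of the other vertices of $T$ converges to $(-2,-5,-4)$ and two converge to $(-1,-\frac52,1)$. There $b$ tends to $21$ and $\frac{21}2$.

The vertices of $T'$ on the common ridge have $z=-4$ and $Y=\pm15\eps/7$, so $a=\pm15\eps/7+5\eps^2/2$ there. Again the lower sign belongs to $v'$. The other two vertices converge to $(0,0,5)$, where $a$ tends to $\frac92$.

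In both cases all signs are as required.
\end{proof}

\subsection{Edges and genus}

The next lemma is the reason for our choice of the directions $(2,5)$ and $(5,2)$.

\begin{lemma}\label{lem:pairs}
No pair of boundary planes contains two of the ridges, lateral edges, and valleys.
\end{lemma}
\begin{proof}
The two planes of one wedge contain only its ridge. A plane of a lower wedge and a plane of an upper wedge can contain only a lateral edge of the intersection of these wedges, and at most one. The remaining pairs can contain only valleys. By $\sigma$ it suffices to consider valleys between planes of lower wedges.

These valleys occur in the strings of upper wedges. Each lies in a plane $\{x=i+s\rho z/2\}$ of some $A_i$, where $s=\pm1$, and in a plane of some $C_k$. Fix $i$, $s$, $k$, and consider the integer
\[N=5(i+s/2)-k.\]
Let $T_{(p,q)}$ be the member of the interlocking pair that belongs to $C_k$, so that $2q=5p-k$. If the string is that of a wedge of family $B$, then $p=i+s/2$ and $q\in\Z$ by case~(a) above. Hence $2q=N$, and $N$ is even. If it is that of a wedge of family $D$, then $p=i+5s/2$ and $q\notin\Z$ by the image of case~(b) under $\sigma$. Hence $2q=N+10s$, and $N$ is odd.

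So the parity of $N$ determines the family, and then $(p,q)$ and the valley are determined as well.
\end{proof}

\begin{theorem}\label{th:main}
For every $n\ge4$ there is a proper trivalent polyhedral surface in $\R^3$ with at most $n$ faces and genus at least $n^2/144-O(n)$. In particular, the largest genus of a proper polyhedral surface with at most $n$ faces is $\Theta(n^2)$.
\end{theorem}
\begin{proof}
Let $Z$ be the Minkowski sum of the four segments from the origin to $(1,0)$, $(0,1)$, $(2,5)$, and $(5,2)$. Its area is the sum of the absolute values of the six determinants formed by these vectors,
\[1+5+2+2+5+21=36.\]
The functions $x$, $y$, $5x-2y$, $5y-2x$ map $Z$ onto intervals of lengths $8$, $8$, $28$, $28$ with integer endpoints.

For a large integer $m$, consider the graph of neighbors on $\Lambda\cap mZ$. Every point of $\Lambda$ is joined to a point of $\Z^2$ by at most two steps. Any two points of $\Z^2$ are joined by a path of horizontal and vertical steps that stays within distance $2$ of the segment between them. Since $Z$ is convex, all points of $\Lambda\cap mZ$ at distance at least $10$ from the boundary of $mZ$ lie in one component $\Gamma$. Hence
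\[t=|\Gamma|=4\cdot36\,m^2-O(m).\]
The tetrahedra $T_c$ with $c\in\Gamma$ belong to $w\le 2(8m+1)+2\cdot28m=72m+2$ wedges.

Choose $\eps$ so small that Lemmas~\ref{lem:disjoint} and~\ref{lem:neighbors} apply to all pairs in $\Gamma$. We check that we have a net. The points of a progression that lie in the convex set $mZ$ are consecutive, and either all or none of them are in $\Gamma$. With Lemma~\ref{lem:neighbors} this gives (i). Condition (ii) follows from Lemma~\ref{lem:disjoint}, because no three points are pairwise neighbors. Condition (iii) holds since $\Gamma$ is connected, and (iv) is Lemma~\ref{lem:pairs}.

By Proposition~\ref{prop:net} we obtain a proper trivalent surface with at most $144m+4$ faces and genus $t-w+1\ge144m^2-O(m)$. For large $n$ we take $m=\lfloor(n-4)/144\rfloor$, and for small $n$ a tetrahedron. The upper bound is Lemma~\ref{lem:upper}.
\end{proof}

\begin{remark}
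These surfaces have $6t$ edges, so asymptotically one in twelve pairs of faces is adjacent. All but $O(n)$ of their vertices are saddles. For rational $\eps$ all coordinates are rational.
\end{remark}

\section{Convex faces}\label{sec:convex}

The combs of Section~\ref{sec:tetra} have many reflex angles. We now show that no construction with convex faces can achieve quadratic genus, or even an exponent above $3/2$.

We work in the more general setting of~\cite{A+}. A \textit{convex contact system} is a finite family of strictly convex polygons in $\R^3$ such that any two are disjoint or intersect in a common corner or a common side, and each side belongs to at most two polygons. Two polygons are \textit{adjacent} if they share a side. The faces of a polyhedral surface form such a system if they are convex.

\subsection{Cyclic orders of common neighbors}

For each polygon $P$ choose a non-constant affine function $f_P$ that vanishes on it. Its gradient orients $P$ and thus orders the sides of $P$ cyclically. If $Q$ is adjacent to $P$ and not coplanar with it, then $f_P$ vanishes on $Q$ exactly along the common side and has a constant sign on the rest of $Q$. We call such $P$ and $Q$ \textit{positively adjacent} if $f_P\ge0$ on $Q$ and $f_Q\ge0$ on $P$. In the terminology of~\cite{GJP}, a face is never an inflection face between two positive neighbors.

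\begin{lemma}\label{lem:five}
If $Q_1,Q_2,Q_3$ are positively adjacent to two distinct polygons $P$ and $P'$, then they appear in opposite cyclic orders around $P$ and $P'$.
\end{lemma}
\begin{proof}
We identify $\R^3$ with $\R^3\times\{1\}\subset\R^4$ and affine functions with linear forms. Write $f=f_P$, $f'=f_{P'}$, and $h_i=f_{Q_i}$. Let $u_i$ and $u_i'$ be the midpoints of the sides $P\cap Q_i$ and $P'\cap Q_i$. These six sides are distinct, so for $i\ne j$,
\[h_i(u_i)=h_i(u_i')=0,\qquad h_i(u_j),\ h_i(u_j')>0,\qquad f(u_i'),\ f'(u_i)>0.\]
A $3\times3$ matrix with zero diagonal and positive entries elsewhere has positive determinant. This applies to $(h_i(u_j))$ and to $(h_i(u_j'))$. Hence the $h_i$ are linearly independent, and their common kernel is spanned by a vector $e$. Moreover, $\det(u_1,u_2,u_3,e)$ and $\det(u_1',u_2',u_3',e)$ are non-zero and have the same sign. In particular, $f(e)$ and $f'(e)$ are non-zero.

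The cyclic order of $Q_1,Q_2,Q_3$ around $P$ is given by the sign of $f(e)\det(u_1,u_2,u_3,e)$, and the same rule holds for $P'$. Suppose that the two orders agree. Then we can multiply $f'$ by a positive number so that $f(e)=f'(e)$, which gives
\[f-f'=\lambda_1h_1+\lambda_2h_2+\lambda_3h_3.\]
The left side is negative at $u_1$ and positive at $u_1'$. At both points $h_1=0$ and $h_2,h_3>0$, so $\lambda_2\lambda_3<0$. In the same way $\lambda_1\lambda_3<0$ and $\lambda_1\lambda_2<0$. But three real numbers cannot have pairwise opposite signs.
\end{proof}

\subsection{The number of adjacencies}

Marcus and Tardos~\cite{MT} proved the next statement with an additional factor $\log n$ and applied it to tangencies of pseudo-circles. We use it in the same spirit. The logarithm was removed by Janzer, Janzer, Methuku, and Nagy.

\begin{theorem}[\cite{JJMN}]\label{th:JJMN}
Consider $n$ cyclic orders on subsets of a set of $n$ symbols. If the common symbols of any two of them appear in reversed cyclic order, then the sizes of the subsets add up to $O(n^{3/2})$.
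\end{theorem}

\begin{theorem}\label{th:convex}
A convex contact system of $n$ polygons has $O(n^{3/2})$ adjacent pairs. In particular, a polyhedral surface with $n$ convex faces has genus $O(n^{3/2})$.
\end{theorem}
\begin{proof}
The polygons in any one plane have a planar adjacency graph, so at most $3n$ adjacent pairs are coplanar. Choose the signs of the functions $f_P$ independently and uniformly at random. Each of the other adjacent pairs is positively adjacent with probability $\frac14$. So for some choice of signs at least a quarter of them are.

List the positive neighbors of each polygon in their cyclic order. By Lemma~\ref{lem:five}, these $n$ lists satisfy the assumption of Theorem~\ref{th:JJMN}. This proves the first claim. The second follows from $2g-2=E-V-n<E$.
\end{proof}

So a surface of genus at least $g\ge1$ needs $\Omega(g^{2/3})$ faces if they are convex. With non-convex faces, $O(g^{1/2})$ suffice for a proper surface.

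\section{Future research}

Three questions are left open by our results.
\begin{itemize}
\item Is the bound of Lemma~\ref{lem:upper} attained for some $n>7$? Theorem~\ref{th:main} shows that this cannot be excluded by a subquadratic bound on the genus.
\item Does the largest genus of a proper surface with $n$ faces, divided by $n^2$, converge? We have not optimized the constant $1/144$, and the upper bound is $1/12$.
\item What is the order of growth for convex faces? It lies between $n\log n$ and $n^{3/2}$. Lemma~\ref{lem:five} does not use that non-adjacent polygons avoid each other, so there may be much room for improvement.
\end{itemize}

\end{document}
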